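\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\p{\mathbb P}
\def\e{\mathbb E}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}
\title[The Martin boundary of a BPRE]{Invariant measures, harmonic functions and the Martin boundary of a branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Z_n)$ be a supercritical, critical or subcritical branching process in a non-arithmetic i.i.d.\ random environment, with possible extinction. We determine all non-negative eigenvectors of its transition matrix. For each $\lambda$ at or above the spectral radius there is exactly one $\lambda$-invariant measure and one $\lambda$-harmonic function: the Martin entrance and exit boundaries are single points. We also obtain a pointwise equivalent of the Green function. The result on measures needs no offspring moment beyond a finite quenched mean. The result on functions needs a moment of an explicit order, and we show that this order is sharp.
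\vskip2mm
\noindent{\sc R\'esum\'e.} Pour un processus de branchement en environnement al\'eatoire i.i.d.\ non arithm\'etique, nous montrons que les fronti\`eres de Martin d'entr\'ee et de sortie sont r\'eduites \`a un point. Nous donnons un \'equivalent de la fonction de Green et l'ordre de moment critique pour l'unicit\'e des fonctions harmoniques.
\end{abstract}

\maketitle

\section{Introduction}

In a branching process in a random environment (BPRE), the offspring law is drawn afresh in each generation. The model is due to Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK}; see \cite{KV} for a modern account. For a supercritical BPRE, Bansaye and B\"oinghoff \cite{BB} showed that $\p(Z_n=j)$ has an exponential rate of decay, and B\"oinghoff \cite{Bo} found equivalents for fractional linear laws. When $\p(Z_1=0)=0$ and $\gamma=\p(Z_1=1)>0$, Grama, Liu and Miqueu \cite{GLM} proved that $\p(Z_n=j)\sim\gamma^nq_j$. They bounded the growth of $(q_j)$ and characterized it as the only normalized left eigenvector of the transition matrix for the eigenvalue $\gamma$. In their setting this matrix is triangular. Once individuals can die childless, each eigenvector equation has infinitely many unknowns.

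The general question is to find all non-negative solutions of
\begin{equation}\label{eig}
\nu P=\lambda\nu\qquad\text{and}\qquad Ph=\lambda h,
\end{equation}
where $P$ is the transition matrix restricted to the positive integers. The measures $\nu$ are the profiles which the distribution of $Z_n$ can keep over time. The functions $h$ give the martingales $\lambda^{-n}h(Z_n)$ and the Doob transforms of the process.

For the Galton--Watson process this is the subject of a classical potential theory \cite[Chapter II]{AN}. Kesten, Ney and Spitzer \cite{KNS} proved uniqueness in the critical case for $\lambda=1$. Away from criticality uniqueness fails. Kingman \cite{Ki} disproved it for stationary measures, and the extremal measures of a subcritical process form a circle \cite{Sp,AR,Ma}. A supercritical process has an infinite-dimensional cone of harmonic functions \cite{Du,Lo}.

In a random environment, the closest results we know concern finite measures in the subcritical case. Bansaye \cite{Ba} characterized the solution with finite mean in the strongly subcritical regime. Li \cite{Li} found the quasi-stationary laws of a solvable continuous-state model in a Brownian environment. We know of no earlier classification of the infinite invariant measures, which are the only ones a supercritical BPRE can have, or of the harmonic functions.

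We solve both problems in \eqref{eig} when the logarithm of the quenched mean $m$ is non-arithmetic, whatever the sign of $\e\log m$. Under the conditions of Section \ref{main}, each equation has exactly one solution, up to a factor, for every $\lambda$ at or above the spectral radius $\rho$. If $\lambda>\rho$ and $\theta_-<\theta_+$ are the roots of $\e m^\theta=\lambda$, then
\[
\nu_j\sim c\,j^{-1-\theta_-},\qquad h(k)\sim c'k^{\theta_+},\qquad
\sum_{n\ge0}\lambda^{-n}\p_k(Z_n=j)\underset{j\to\infty}{\sim}\frac{h(k)}{j^{1+\theta_+}}.
\]
The two problems are not symmetric. The measure is unique without any moment of $Z_1$. The function is unique if $Z_1$ has a moment of order greater than $\max(1,1+\theta_+)$. With slightly fewer moments there can be infinitely many independent harmonic functions. The threshold is thus one unit higher than the growth $k^{\theta_+}$ suggests.

Both proofs use a dual chain which, far from the origin, resembles the associated random walk; compare \cite{Do} for killed random walks. For measures we use a weighted version of the dual process of \cite{SW}, and prove a Harnack inequality and an overshoot bound. For functions we need information on single states $j$, although the law of $m$ may have only two atoms. We show that the time reversal of the BPRE is close in total variation to the chain which follows the label of an ancestor. In a fixed environment this chain is the Siegmund dual, see \cite{KRS}. Ancestral lines are ordered and coalesce, and this limits the number of oscillations of the Green function. In both cases we conclude by a variant of the Choquet--Deny argument, as used by Feller \cite[XI.2]{Fe} for the renewal theorem.

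The results are stated in Section \ref{main}. Section \ref{meas} treats invariant measures, Section \ref{green} the Green function and harmonic functions, and Section \ref{sharp} the sharpness of the moment condition.

\section{Main results}\label{main}

Let $\xi=(\xi_0,\xi_1,\dots)$ be i.i.d., each $\xi_n$ determining a probability generating function $f_n(s)=\sum_jp_j(\xi_n)s^j$. Set
\[
Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i},
\]
where, given $\xi$, the $N_{n,i}$ are independent with generating function $f_n$. We write $\p_\xi$ for the quenched law, $\p_k$ for the annealed law when $Z_0=k$, and $\p=\p_1$. We abbreviate
\[
p_j=p_j(\xi_0),\qquad m=f_0'(1),\qquad \kappa=\sum_{j\ge0}\min(p_j,p_{j+1}),\qquad\Lambda(c)=\e m^c .
\]
The following conditions will be used.
\begin{itemize}
\item[\bf H1.] $0<m<\infty$ a.s., $\e(1-p_0)^{-a}<\infty$ for all $a>0$, and there is no $d>0$ such that $\log m\in d\mathbb Z$ a.s.
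\item[\bf H2.] $\p(p_0p_1>0)>0$ and $\p(m>1)>0$.
\item[\bf H3.] $\e\kappa^{-\eps}<\infty$ for some $\eps>0$.
\end{itemize}
They hold, for instance, for Poisson or geometric laws whose mean is log-normal, or takes the two values $1/2$ and $3$.

Let $P(k,j)=\p_k(Z_1=j)$ for $k,j\ge1$. Non-zero solutions of \eqref{eig} with entries in $[0,\infty)$ are called \emph{$\lambda$-invariant measures} and \emph{$\lambda$-harmonic functions}. Under H2 the process can reach arbitrarily large states, and can go from any state to any smaller one, so $P$ is irreducible. Put
\[
\rho=\lim_{n\to\infty}P^n(1,1)^{1/n}\in(0,1],\qquad G_\lambda(k,j)=\sum_{n\ge0}\lambda^{-n}P^n(k,j).
\]
We use three standard facts on irreducible matrices \cite{VJ}. The equations \eqref{eig} have no solution for $\lambda<\rho$. The entries of $G_\lambda$ are all finite or all infinite, and they are finite for $\lambda>\rho$. If $G_\rho=\infty$, each equation has exactly one solution at $\lambda=\rho$, up to a factor.

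\begin{theorem}\label{T1}
Assume {\rm H1, H2} and $\p(m<1)>0$. For every $\lambda\ge\rho$ there is exactly one $\lambda$-invariant measure $\nu$ with $\nu_1=1$. It has at most polynomial growth. If $G_\lambda<\infty$, then
\[
\lim_{k\to\infty}\frac{G_\lambda(k,j)}{G_\lambda(k,1)}=\nu_j,\qquad j\ge1 .
\]
\end{theorem}

Thus $Q(s)=\sum_{j\geq1}\nu_js^j$ is the only series with non-negative coefficients, $Q(0)=0$ and $Q'(0)=1$, which converges on $[0,1)$ and satisfies
\[
\lambda Q(s)=\e\big[Q(f_0(s))-Q(f_0(0))\big].
\]
This is the counterpart of \cite[Theorem 2.3 d)]{GLM} for processes which can die out.

Let $\theta_-\le\theta_+$ be the endpoints of the interval $I_\lambda=\{c\in\mathbb R:\Lambda(c)\le\lambda\}$. It is clearly non-empty if $\lambda\ge1$ or if $m>1$ a.s. Under the conditions of Theorem \ref{T1} it is non-empty for every $\lambda\ge\rho$, as shown after Lemma \ref{harn}.

\begin{theorem}\label{T2}
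Assume {\rm H1--H3}. Let $\lambda\ge\rho$ with $I_\lambda\ne\emptyset$, and suppose that
\begin{equation}\label{mom}
\e Z_1^p<\infty\quad\text{for some }p>\max(1,1+\theta_+).
\end{equation}
Then there is exactly one $\lambda$-harmonic function $h$, up to a factor. If $G_\lambda<\infty$, it can be normalized so that, for every $k\geq1$,
\begin{equation}\label{loc}
G_\lambda(k,j)\underset{j\to\infty}{\sim}h(k)\,j^{-1-\theta_+}.
\end{equation}
\end{theorem}

When $G_\lambda<\infty$, the two theorems say that the full Martin entrance and exit boundaries of $P/\lambda$ are single points. The order $1+\theta_+$ in \eqref{mom} cannot be lowered.

\begin{theorem}\label{T3}
Let $\theta>0$ and $0<\eps<\min(1,\theta)$. There are a supercritical BPRE satisfying {\rm H1--H3} and a number $\lambda>\rho$, with $\theta-\eps<\theta_+\le\theta$ and $\e Z_1^{1+\theta-\eps}<\infty$, for which there exist infinitely many linearly independent $\lambda$-harmonic functions.
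\end{theorem}

The next result gives the exact growth of $\nu$ for every eigenvalue.

\begin{theorem}\label{T4}
Under the assumptions of Theorems \ref{T1} and \ref{T2}, the following hold with positive constants $c,c'$.
\begin{itemize}
\item[a)] If $G_\lambda<\infty$ and $\theta_-<\theta_+$, in particular if $\lambda>\rho$, then $\nu_j\sim c\,j^{-1-\theta_-}$ and $h(k)\sim c'k^{\theta_+}$.
\item[b)] If $G_\lambda<\infty$ and $\theta_-=\theta_+$, then $\nu_j\sim c\,j^{-1-\theta_+}\log j$.
\item[c)] If $G_\lambda=\infty$, then $\nu_j\sim c\,j^{-1-\theta_+}$.
\end{itemize}
\end{theorem}

Taking $\lambda=1$, we see that the uniqueness which holds only at criticality in a fixed environment becomes the rule.

\begin{corollary}\label{C1}
Assume {\rm H1} and {\rm H2}.
\begin{itemize}
\item[a)] If $\p(m<1)>0$, the equation $\nu P=\nu$ has exactly one solution, up to a factor.
\item[b)] If {\rm H3} holds, $\e Z_1^p<\infty$ for some $p>1$ and $\e\log m\ge0$, the same is true of $Ph=h$. When $\e\log m>0$, the solution is $h(k)=\p_k(Z_n>0\text{ for all }n)$.
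\end{itemize}
\end{corollary}

Indeed $\rho\le1$, and in b) we have $\theta_+=0$ by Jensen's inequality. The survival probability is harmonic, and it is positive in the supercritical case \cite{SW}.

The method also applies in the setting of \cite{GLM}, where $p_0=0$ a.s.\ and $\gamma_k=\e p_1^k>0$. It is shown there that $q_{k,j}=\lim_n\gamma_k^{-n}\p_k(Z_n=j)$ defines a $\gamma_k$-invariant measure, positive at the states accessible from $k$. It is also shown, under a moment condition, that $\sum_jj^{-r}q_{k,j}<\infty$ for $r>r_k$, where $\Lambda(-r_k)=\gamma_k$. We replace this bound by an equivalent.

\begin{corollary}\label{C2}
Assume $p_0=0$ a.s., $\p(p_1>0)>0$, {\rm H1, H3}, and $\e Z_1^p<\infty$ for some $p>1$. Then $q_{k,j}\sim c_k\,j^{r_k-1}$ as $j\to\infty$, with $0<c_k<\infty$.
\end{corollary}

A related power law, for the density of the martingale limit near $0$, was obtained by Chen and Zhang \cite{CZ}.

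As an illustration, take fractional linear laws. Then $f_0'(s)(1-f_0(s))^{-2}=m^{-1}(1-s)^{-2}$, so $\nu_j\equiv1$ is $\lambda$-invariant for $\lambda=\Lambda(-1)$. Under the conditions of Theorem \ref{T1} there is no other normalized solution.

We do not treat arithmetic environments, invariant measures for $\lambda>\rho$ when $m\ge1$ a.s., or the borderline $p=1+\theta_+$.

Below, $C$ and $c$ denote positive constants which may change from line to line, except where $c$ is introduced as an exponent. The \emph{weight} of a path for a kernel is the product of the kernel along the path.

\section{Invariant measures}\label{meas}

In this section we work under the assumptions of Theorem \ref{T1} and prove it. For $x\ge0$ write $s=1-e^{-x}$ and set
\[
\psi(x)=-\log(1-f_0(s)),\qquad Y=-\log m,\qquad B=-\log(1-p_0).
\]
By convexity, $(1-f_0(s))/(1-s)$ increases from $1-p_0$ to $m$. Hence $\psi(x)-x$ decreases from $B$ to $Y$. Moreover
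\[
\psi'(x)=\frac{(1-s)f_0'(s)}{1-f_0(s)}\in[0,1],\qquad \lim_{x\to\infty}\psi'(x)=1 .
\]
Define a kernel on $[0,\infty)$, and the transform of a measure $\nu$, by
\[
Kg(x)=\e[\psi'(x)g(\psi(x))],\qquad \hat\nu(x)=(1-s)\sum_{j\ge1}j\nu_js^{j-1}.
\]
Since $K\hat\delta_k(x)=(1-s)\frac{d}{ds}\e f_0(s)^k$, we have $K\hat\nu=\widehat{\nu P}$.

Call $b\in\mathbb R$ \emph{admissible} if $\Lambda(-a)>\lambda$ for all $a\ge b$. Every large $b$ is admissible, because $\p(m<1)>0$.

\begin{lemma}\label{climb}
Let $b$ be admissible. There are $n\ge1$ and $L,c_0>0$ such that, for the kernel
\[
K_*(x,dz)=\lambda^{-n}e^{b(z-x)}\one\{x+1<z<x+L\}\,K^n(x,dz)
\]
and all $0\le x<t$, the paths from $x$ stopped on entering $[t,\infty)$ have total weight at least $c_0$.
\end{lemma}

\begin{proof}
For large $A$ the sets $\{a\ge b:\e[e^{aY};|Y|\le A]\le\lambda\}$ are compact, and they decrease to the empty set. So for some $A$,
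\[
\ell:=\inf_{a\ge b}\e[e^{aY};|Y|\le A]>\lambda .
\]
Let $V_n$ be the sum of $n$ independent copies $Y_i$ of $Y$. By Cram\'er's theorem for the truncated and tilted law,
\[
\e[e^{bV_n};\,V_n>1,\ \max_i|Y_i|\le A]^{1/n}\to\ell .
\]
Thus $\e[e^{bV_n};1<V_n<L]>\lambda^n$ for some $n$ and $L$. By Fatou's lemma, $K_*(x,\cdot)$ has mass at least $1$ for all $x$ beyond some $x_0$. This stays true, with the same $x_0$, if $(n,L)$ is replaced by $(ln,L')$ with $L'\ge lL$.

For $l$ large, $K^{ln}(x,(x_0+1,\infty))>0$ for every $x\ge0$. To see this, use one environment with $p_0p_1>0$, for which $\psi$ and $\psi'$ are positive everywhere, and then environments with $Y$ larger than a fixed positive number. The function $x\mapsto K^{ln}(x,(x_0+1,L'))$ is lower semicontinuous. By compactness it is bounded away from $0$ on $[0,x_0]$ once $L'$ is large. With these parameters, the first step leads beyond $x_0$ with mass at least some $c_0>0$, and all later steps have mass at least $1$.
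\end{proof}

\begin{lemma}\label{harn}
Let $b$ be admissible. Let $\nu\ne0$ have finite non-negative entries, with $\nu P\le\lambda\nu$, and set $g=\hat\nu$. Then $0<g<\infty$, $\log g$ is Lipschitz, and
\begin{equation}\label{H}
e^{-(t-x)}\le\frac{g(t)}{g(x)}\le Ce^{b(t-x)}\quad(0\le x\le t),\qquad \nu_j\le C\nu_1j^b,
\end{equation}
where $C$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
We have $g(0)=\nu_1>0$ by irreducibility, and $e^xg(x)$ is non-decreasing. This gives the lower bound. The function $w(x)=e^{-bx}g(x)$ satisfies $K_*w\le w$. The paths of Lemma \ref{climb} end in $[t,t+L]$, where $w\ge cw(t)$. Hence $w(x)\ge cw(t)$, which gives finiteness and the upper bound. The bound on $\nu_j$ follows from $g(\log j)\ge\nu_j/e$.

Finally, let $Q$ be the generating function of $\nu$. Then $(\log g)'=-1+(1-s)Q''(s)/Q'(s)$. By convexity of $Q'$ and \eqref{H}, we have $(1-s)Q''(s)\le2Q'(\frac{1+s}2)\le CQ'(s)$.
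\end{proof}

For $\lambda>\rho$ the lemma applies to $G_\lambda(1,\cdot)$, and \eqref{H} shows that $b=-2$ cannot be admissible. So $I_\lambda\ne\emptyset$. These intervals are compact and nested, hence $I_\rho\neq\emptyset$ as well.

From now on fix an admissible $b>0$.

\begin{lemma}\label{over}
Let $\nu$ be $\lambda$-invariant and $g=\hat\nu$. Let $(X_i)$ be the Markov chain with kernel $\tilde K(x,dz)=K(x,dz)g(z)/(\lambda g(x))$, started at $x<t$. Then $\tau=\inf\{i:X_i\ge t\}$ is a.s.\ finite, and $X_\tau>t+y$ with probability at most $Ce^{-y}$, uniformly in $x$ and $t$.
\end{lemma}

\begin{proof}
Let $w(x)=e^{-bx}g(x)$. For $1\le i\le\lceil t\rceil$ let $E_i=[t-i,t-i+1)\cap[0,\infty)$ and $w_i=\sup_{E_i}w$. By \eqref{H}, $w\ge cw_i$ on $E_i$.

We have $\tilde K^n(x,dz)\ge K_*(x,dz)w(z)/w(x)$. By Lemma \ref{climb}, from any point of $E_i$ the chain reaches $[t,\infty)$ within $ni$ steps with probability at least $cw(t)/w_i$. The expected number of visits to $E_i$ before $\tau$ is therefore at most $Ci\,w_i/w(t)$. In particular $\tau<\infty$.

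On the other hand, $w\le Cw(t)$ on $[t,\infty)$ and $\psi(z)\le z+B$. So for $z\in E_i$, by H1,
\[
\tilde K(z,(t+y,\infty))\le C\frac{w(t)}{w_i}\,\e[e^{bB};B>y+i-1]\le C\frac{w(t)}{w_i}e^{-y-i}.
\]
Multiply the two bounds and sum over $i$.
\end{proof}

The next lemma will be used again in Section \ref{green}. Let $\Sigma$ be the support of $Y$.

\begin{lemma}\label{CD}
Let $u$ be a bounded function on an unbounded subset of $[0,\infty)$, with upper and lower limits $M$ and $M'$ at infinity. Assume the following.
\begin{itemize}
\item[(i)] If $x_l\to\infty$ and $u(x_l)$ tends to $M$ or to $M'$, then for each $y\in\Sigma$ there are $z_l$ with $z_l-x_l\to y$ such that $u(z_l)$ has the same limit.
\item[(ii)] There are $x_l,x_l'\to\infty$ with $x_l'-x_l$ bounded, $u(x_l)\to M$ and $u(x_l')\to M'$.
\item[(iii)] For each $\eps>0$ there is $N$ such that, for large $t$, no points $z_0<\dots<z_N$ of $[t,t+1]$ satisfy $|u(z_i)-u(z_{i-1})|>\eps$ for all $i$.
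\end{itemize}
Then $M=M'$.
\end{lemma}

\begin{proof}
We may assume that $x_l'-x_l\to d$. Let $\Gamma$ be the additive semigroup generated by $\Sigma$. By iteration, (i) holds for all $y\in\Gamma$. The group $\Gamma-\Gamma$ is dense by H1, so $\Gamma$ contains arbitrarily close points $y<y'$. The points $iy+(n-i)y'$ fill $[ny,ny']$ with mesh $y'-y$. Hence, for every $N$, some open unit interval contains $N+1$ increasing points lying alternately in $\Gamma$ and in $d+\Gamma$. Translate them by $x_l$ and apply (i). If $M>M'$, this contradicts (iii) with $\eps=(M-M')/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\nu,\nu'$ be $\lambda$-invariant, and set $g=\hat\nu+\hat\nu'$ and $u=\hat\nu/g$. Then $0<u<1$ and $\tilde Ku=u$. By Lemma \ref{harn}, $u$ is Lipschitz, so (iii) holds.

Choose $y_0$ such that the probability in Lemma \ref{over} is at most $1/2$ for $y=y_0$. Suppose that $u(x)>\sup u-\eps$. By optional stopping at $\tau$, every interval $[t,t+y_0]$ with $t>x$ contains a point where $u>\sup u-2\eps$. The same argument applies to the infimum. Thus $M=\sup u$, $M'=\inf u$, and (ii) holds.

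If $u(x_l)$ tends to one of these extreme values, then $u$ tends to it in $\tilde K(x_l,\cdot)$-probability. For $y\in\Sigma$ and $\eps>0$, Fatou's lemma and \eqref{H} give
\[
\liminf_{x\to\infty}\tilde K\big(x,(x+y-\eps,x+y+\eps)\big)>0 .
\]
This proves (i). By Lemma \ref{CD}, $u$ is constant, so $\nu$ and $\nu'$ are proportional.

If $G_\lambda=\infty$, existence is known. Otherwise let $\nu^k=G_\lambda(k,\cdot)/G_\lambda(k,1)$. Then $\nu^kP\le\lambda\nu^k$, with equality at every $j\ne k$, and $\nu_j^k\le Cj^b$ by \eqref{H}. The measure $\mu_j=j^b$ satisfies $\hat\mu(x)\le Ce^{(b+1)x}$. So $K\hat\mu<\infty$ by H1, and $\mu P$ has finite entries. By dominated convergence, every limit point of $(\nu^k)$ is $\lambda$-invariant. By uniqueness, the sequence converges.
\end{proof}

\section{The Green function and harmonic functions}\label{green}

In this section we prove Theorems \ref{T2} and \ref{T4} and Corollary \ref{C2}. The first two lemmas do not use H2. We assume H1 and H3, and fix $\theta\in\mathbb R$ such that $\e Z_1^p<\infty$ for some $p>\max(1,r)$, where $r=1+\theta$. Since $m\ge1-p_0$, the function $\Lambda$ is finite on $(-\infty,p]$.

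Write $N=N_{0,1}$ and $S_i=N_{0,1}+\dots+N_{0,i}$. If children are labelled in the order of their parents, the parent of child $j$ has the label
\[
A(j)=\min\{i:S_i\ge j\}.
\]
Let $\p^\theta$ be the law under which the environment is weighted by $m^\theta/\Lambda(\theta)$. We compare the kernels
\[
R(j,i)=\frac1{\Lambda(\theta)}\Big(\frac ji\Big)^rP(i,j),\qquad P^*(j,i)=\p^\theta(A(j)=i).
\]
Note that $\mu P=\Lambda(\theta)\mu$ holds at $j$ if and only if $\phi(i)=i^r\mu_i$ satisfies $R\phi=\phi$ at $j$.

\begin{lemma}\label{step}
There is $\delta>0$ such that, for all $j\ge1$,
\begin{gather}
\sum_{i\ge1}|R(j,i)-P^*(j,i)|\le Cj^{-\delta},\label{tv}\\
\p^\theta\big(|\log A(j)-\log j+\log m|>j^{-\delta}\big)\le Cj^{-\delta}.\label{lln}
\end{gather}
\end{lemma}

\begin{proof}
We first show that $U_j=\sum_i(j/i)^r\one\{S_i=j\}$ is bounded in $L^q(\p)$ for some $q>1$. Given $\xi$, the number $D$ of indices with $S_i=j$ is dominated by a geometric variable of mean $1/(1-p_0)$. By H1, all its annealed moments are bounded in $j$.

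If $r\ge0$, then $U_j\le D(\sup_iS_i/i)^r$, and $\sup_iS_i/i\in L^p$ by Doob's inequality for reversed martingales. If $r<0$, then $U_j\le D(A(j+1)/j)^{|r|}$, and $A(j+1)$ is dominated by a sum of $j+1$ geometric variables as above. H\"older's inequality gives the claim in both cases. Decreasing $q$, we also have $m^\theta\in L^q$. In particular it suffices to treat large $j$.

Let $\beta=\min(p,2)-1$ and $\eps=\beta/40$. Call the environment \emph{good} if $\e_\xi N^{1+\beta}$, $1/(1-p_0)$ and $1/\kappa$ are all at most $j^\eps$. In that case $j^{-\eps}\le m\le j^\eps$. Put
\[
i_\pm=\lfloor(1\pm j^{-\beta/4})j/m\rfloor,
\]
and call $i$ \emph{typical} if $i_-<i\le i_+$. The von Bahr--Esseen inequality \cite{vBE} states that $\e_\xi|S_i-im|^{1+\beta}\le2i\,\e_\xi|N-m|^{1+\beta}$. In a good environment it gives
\[
\p_\xi(S_{i_-}\ge j\ \text{ or }\ S_{i_+}\le j)\le Cj^{2\eps-\beta/2}.
\]
Let $\mathcal E$ be the union of this event and the event that the environment is not good. By Markov's inequality, $\p(\mathcal E)$ is bounded by a constant times a negative power of $j$. By H\"older's inequality, so is $\e[U_j+m^\theta;\mathcal E]$. Outside $\mathcal E$, the index $A(j)$ and all indices with $S_i=j$ are typical. This proves \eqref{lln}. It also shows that in
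\[
\Lambda(\theta)\big(R(j,i)-P^*(j,i)\big)=\e\big[(j/i)^r\p_\xi(S_i=j)-m^\theta\p_\xi(A(j)=i)\big]
\]
we need only consider good environments and typical $i$. For these, replacing $(j/i)^r$ by $m^r$ costs at most $Cj^{-\beta/4}\e U_j$ in total. It remains to bound
\[
\Delta=\sum_{i\text{ typical}}\big|m\p_\xi(S_i=j)-\p_\xi(A(j)=i)\big|
\]
in a good environment.

Let $\pi$ be the offspring law, and let $\tilde\pi(l)=\p_\xi(N\ge l)/m$ for $l\ge1$. This is a probability, and $\p_\xi(A(j)=i)=m(\tilde\pi*\pi^{*(i-1)})(j)$. Typical indices exceed $n=\lceil\sqrt j\rceil$, and $\sum_{i\ge0}\pi^{*i}(l)\le1/(1-p_0)$ for every $l$. Therefore
\[
\Delta\le\frac m{1-p_0}\,\|(\pi-\tilde\pi)*\pi^{*n}\|_1 .
\]
We estimate the norm by extracting a Bernoulli part, as in \cite{Mc}. The law $\pi$ dominates $\frac12\sum_l\min(p_l,p_{l+1})(\delta_l+\delta_{l+1})$, which has mass $\kappa$. So $\pi^{*n}$ is a mixture of translates of $\mathrm{Bin}(L,\frac12)$, with $L\sim\mathrm{Bin}(n,\kappa)$. Hence
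\begin{equation}\label{bern}
d_n:=\|\pi^{*n}-\delta_1*\pi^{*n}\|_1\le C\e_\xi(1+L)^{-1/2}\le C(n\kappa)^{-1/2}.
\end{equation}
Using $\min(2,x)\le2x^\beta$, we get
\begin{align*}
\|(\pi-\tilde\pi)*\pi^{*n}\|_1&\le\sum_{l,l'}\pi(l)\tilde\pi(l')\min(2,|l-l'|d_n)\\
&\le2d_n^\beta\Big(\e_\xi N^\beta+\frac{\e_\xi N^{1+\beta}}m\Big).
\end{align*}
Thus $\Delta\le Cj^{5\eps-\beta/4}=Cj^{-\beta/8}$, which proves \eqref{tv}.
\end{proof}

Suppose now that $\Lambda'(\theta)\ge0$, and let $0<\eta\le\delta/2$. Then $\e^\theta m^\eta>1$ by Jensen's inequality. Put $y(j)=j^{-\eta}$ and $v=2-y$. By \eqref{lln} and Fatou's lemma, and then by \eqref{tv}, there are $j_*$ and $c>0$ such that
\begin{equation}\label{lyap}
P^*y(j)\ge(1+c)y(j),\qquad Rv(j)\le v(j)-cy(j)\qquad(j>j_*).
\end{equation}

\begin{lemma}\label{conv}
Assume $\Lambda'(\theta)\ge0$. Let $\phi\ge0$ be bounded, with $R\phi(j)=\phi(j)>0$ for all large $j$. Then $\phi$ has a positive limit at infinity.
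\end{lemma}

\begin{proof}
Take independent copies $(A^{(n)},m^{(n)})_{n\ge1}$ of the pair $(A(\cdot),m)$ under $\p^\theta$, and set
\[
A_n=A^{(n)}\circ\dots\circ A^{(1)},\qquad V_n=\log m^{(1)}+\dots+\log m^{(n)}.
\]
For each $j$, $(A_n(j))_n$ is a Markov chain with kernel $P^*$. Each map $A_n$ is non-decreasing. The walk $(V_n)$ is non-degenerate, with non-negative mean and finite variance. So it crosses every positive level, and its overshoots form a tight family.

Let $H$ be large and $j\ge J\ge H$. Define
\[
T=\inf\{n:Je^{-V_n}\le H\},\qquad\sigma=\inf\{n:A_n(j)<H/e\}.
\]
Note that $T$ does not depend on $j$. Since $y\le1$, \eqref{lyap} gives $\e^\theta\sum_{n<\sigma}A_n(j)^{-\eta}\le1/c$. Hence
\begin{equation}\label{sum}
\e^\theta\sum_{n<\sigma}A_n(j)^{-\delta}\le CH^{-\eta}.
\end{equation}
By \eqref{lln} and \eqref{sum}, outside an event of probability $CH^{-\eta}$ we have $|\log A_n(j)-\log j+V_n|\le1$ for all finite $n\le\sigma$. This forces $T\le\sigma$. Thus
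\begin{equation}\label{track}
\p^\theta\big(T\le\sigma,\ |\log A_T(j)-\log j+V_T|\le1\big)\ge1-CH^{-\eta}.
\end{equation}
By \eqref{tv}, $|P^*\phi(i)-\phi(i)|\le Ci^{-\delta}$. Optional stopping at $T\wedge\sigma$, together with \eqref{sum} and \eqref{track}, gives
\begin{equation}\label{rep}
|\phi(j)-\e^\theta\phi(A_T(j))|\le CH^{-\eta}\qquad(j\ge J\ge H).
\end{equation}
We check the conditions of Lemma \ref{CD} for $u(\log j)=\phi(j)$.

(i) Let $j_l\to\infty$, with $\phi(j_l)$ tending to $M$ or $M'$. Then $\e^\theta\phi(A(j_l))$ has the same limit, and $A(j_l)\to\infty$. So $\phi(A(j_l))$ tends to this extreme value in probability. Now (i) follows from \eqref{lln}.

(ii) For each $H$ choose an integer $J\ge H$ such that $\phi(J)\to M$ as $H\to\infty$. By \eqref{track} and the tightness of overshoots, $\log(A_T(J)/H)$ is tight as $H\to\infty$. By \eqref{rep}, $\phi(A_T(J))\to M$ in probability. So there are points within a bounded ratio of $H$ along which $\phi\to M$. The same holds for $M'$.

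(iii) Let $J\le j_0<\dots<j_N\le eJ$. The integers $A_T(j_i)$ are non-decreasing in $i$. By \eqref{track}, the last one is at most $e^2H$ with probability at least $1-CH^{-\eta}$. On that event the sequence changes value at most $e^2H$ times. So \eqref{rep} gives
\[
\sum_{i=1}^N|\phi(j_i)-\phi(j_{i-1})|\le CH+CNH^{-\eta}.
\]
Given $\eps$, choose $H$ and then $N$ so that the right side is less than $N\eps$.

Hence $\phi$ converges. To see that the limit is positive, note that $\min(R,P^*)$ is the kernel $P^*$ with a killing probability at most $Cj^{-\delta}$ at $j$. At large states $\phi$ is superharmonic for this kernel. Fix $D$ and then $H$ large. By \eqref{sum} and \eqref{track}, for every integer $J\ge H$ the following has probability at least $1/2$: the chain from $J$ is not killed before $T$, $T\le\sigma$, and $A_T(J)\in[H/D,eH]$. Therefore $\phi(J)\ge\frac12\min_{[H/D,eH]}\phi>0$.
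\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $G=G_\lambda$ is finite. Take $\theta=\theta_+$, so that $\Lambda(\theta)=\lambda$ and $\Lambda'(\theta)\ge0$. Choose $\eta$ so small that $r+\eta<p$. Set
\[
\phi_k(j)=j^rG(k,j)=k^r\sum_{n\ge0}R^n(j,k).
\]
Then $\phi_k>0$, and $R\phi_k=\phi_k$ except at $k$.

Iterate the second inequality of \eqref{lyap} and use $1\le v\le2$. We find that the $R$-paths from $j$ stopped on entering $[1,j_*]$ have total weight at most $2$, and that the paths from $j$ to $k$ which avoid $[1,j_*]$ have total weight at most $Ck^\eta$. Hence
\begin{equation}\label{dom}
\phi_k(j)\le Ck^{r+\eta}+C\sum_{i\le j_*}G(k,i).
\end{equation}
By Lemma \ref{conv}, $h(k)=\lim_j\phi_k(j)$ exists in $(0,\infty)$, which is \eqref{loc}. For $j\ne k$ we have $\lambda\phi_k(j)=\sum_lP(k,l)\phi_l(j)$. By \eqref{dom}, \eqref{mom} and the inequality $PG\le\lambda G$, dominated convergence applies, and $Ph=\lambda h$.

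Let $u$ be any $\lambda$-harmonic function, and put $u_l=\min(u,lG(\cdot,1))$. Then $e_l=u_l-\lambda^{-1}Pu_l\ge0$ and $\lambda^{-n}P^nu_l\to0$ as $n\to\infty$, so $u_l=Ge_l$. As $l\to\infty$, $u_l\uparrow u$ and $e_l\to0$ pointwise. Therefore, for every $J$,
\[
u(k)=\lim_{l\to\infty}\sum_{j>J}G(k,j)e_l(j).
\]
Since $G(k,j)/G(1,j)\to h(k)/h(1)$, we obtain $u(k)=u(1)h(k)/h(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\chi=\one_{[1,j_*]}$, where $j_*$ is enlarged when necessary. By uniqueness, in a) and b) it is enough to construct solutions with the stated behaviour.

a) If $\lambda>\rho$, then $\theta_-<\theta_+$ because $I_\rho\ne\emptyset$. Take $\theta=\theta_-$ and $y(j)=j^{-\eta}$, with $\eta$ small. Then $\Lambda(\theta+\eta)<\lambda$. Applying \eqref{tv} at $\theta$ and at $\theta+\eta$ gives
\[
|R1-1|\le Cy,\qquad Ry\le(1-c)y+C\chi .
\]
Hence $c\sum_nR^ny\le y+C\sum_nR^n\chi$, which tends to $0$ at infinity by \eqref{loc}. So
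\[
\phi=\lim_nR^n1=1+\sum_nR^n(R1-1)
\]
is non-negative, satisfies $R\phi=\phi$, and tends to $1$. This proves the claim on $\nu$.

For $h$ we use that, for each $a\le\theta_+$ and some $\delta>0$,
\begin{equation}\label{pow}
\e_k[Z_1^a;Z_1>0]=\Lambda(a)k^a(1+O(k^{-\delta})).
\end{equation}
Indeed, as in Lemma \ref{step}, $|S_k/(km)-1|\le k^{-\beta/4}$ outside an event of polynomially small probability. Also $(S_k/k)^a\one\{S_k>0\}$ is bounded in some $L^q$ with $q>1$. For $a\ge0$ this follows from Minkowski's inequality. For $a<0$ it follows from H1 and the binomial bound $\e_\xi[S_k^{-l};S_k>0]\le C_l(k(1-p_0))^{-l}$. H\"older's inequality now gives \eqref{pow}.

Let $u(k)=k^{\theta_+}$ and $u'(k)=k^{\theta_+-\eta}$, with $\eta$ small. By \eqref{pow},
\[
|\lambda^{-1}Pu-u|\le Cu',\qquad\lambda^{-1}Pu'\le(1-c)u'+C\chi .
\]
Stopping at the first entrance to $[1,j_*]$ gives $G_\lambda\chi\le Cu'$, and so $G_\lambda u'\le Cu'$. Thus $\lim_n\lambda^{-n}P^nu=u+G_\lambda(\lambda^{-1}Pu-u)$ is $\lambda$-harmonic and equivalent to $u$.

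b) Take $\theta=\theta_+$, so that $\e^\theta\log m=0$. By \eqref{tv} at parameters on both sides of $\theta$, the variable $|\log(i/j)|$ has an exponential moment under $R(j,\cdot)$ which is bounded in $j$. Truncating $\log(i/j)$ at $\pm j^{\delta/2}$ and using \eqref{tv} and \eqref{lln}, we get
\[
\sum_iR(j,i)\log(i/j)=O(j^{-\delta/2}).
\]
So $\ell(j)=\log j$ satisfies $|R\ell-\ell|\le Cy$, with $y$ as in \eqref{lyap}. By \eqref{lyap}, $c\sum_nR^ny\le v+C\sum_nR^n\chi$, which is bounded by \eqref{loc}. Hence $\phi=\lim_nR^n\ell=\ell+O(1)$ is a non-negative solution of $R\phi=\phi$.

c) Take $\theta=\theta_+$ and $\phi(j)=j^r\nu_j$. The matrix $R(j,i)\phi(i)/\phi(j)$ is stochastic and irreducible. It is recurrent because $G_\lambda=\infty$, so its chain enters $[1,j_*]$ a.s. The stopped $R$-paths have total weight at most $2$, hence $\phi\le2\max_{[1,j_*]}\phi$. Lemma \ref{conv} applies.
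\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By H3, $m>1$ a.s., so $\Lambda'>0$. Take $\theta=-r_k$ and $\phi(j)=j^rq_{k,j}$. Then $R\phi=\phi$ and $R$ is lower triangular. By \eqref{lyap}, $R(j,j)<1$ for $j>j_*$, and induction on $j$ gives $\phi\le Cv$. By H3 there is $l\ge1$ with $\p(p_1p_lp_{l+1}>0)>0$. The increments $l-1$ and $l$ are then possible from every state, so all large states are accessible from $k$. Lemma \ref{conv} applies.
\end{proof}

\section{Sharpness of the moment condition}\label{sharp}

In this section we prove Theorem \ref{T3}. We add rare environments which make certain sparse sequences of states much cheaper to follow than to reach in any other way. Since $P$ and $\lambda$ can be divided by the same constant, we allow the law of the environment to have any finite total mass.

Let $P_0$ be the matrix of the Poisson BPRE whose mean is $1/2$ or $3$ with equal probabilities. Put $\lambda=(2^{-\theta}+3^\theta)/2$ and $\theta'=\theta-\eps/2$. We shall choose integers $n_l>l\,n_1\cdots n_{l-1}$. Let $P_l$ be the Galton--Watson matrix with offspring law uniform on $\{n_l,n_l+1\}$, and set
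\[
\pi_l=n_l^{-1-\theta'},\qquad P=P_0+\sum_{l\ge1}\pi_lP_l .
\]
This process is supercritical, satisfies H1--H3, and has $\e Z_1^{1+\theta-\eps}<\infty$. Write $P=P_{<l}+P_{\ge l}$ according to the index of the terms. Let $G$ and $G_{<l}$ be the Green functions of $P$ and $P_{<l}$ at $\lambda$.

The function $\Lambda$ is increasing on $[0,\theta]$, and $\Lambda(\theta)\ge\lambda$. If $n_1$ is large, then $\Lambda(\theta')\le\lambda'$ for a fixed $\lambda'<\lambda$. So $\theta'<\theta_+\le\theta$, both for $P$ and for each $P_{<l}$.

Fix $0<\alpha<\alpha'\le\min(1,\theta')$ and let $u(k)=k^\alpha$. Jensen's inequality gives $Pu\le\lambda'u$, so $\lambda>\rho$ and $Gu\le Cu$. By Markov's inequality and \eqref{bern}, $P(i,j)\le C\min\{(i/j)^{\alpha'},i^{-1/2}\}$. Consequently
\begin{equation}\label{anti}
P(i,j)\le\omega(j)(i/j)^\alpha,\qquad\text{where }\omega(j)\to0 .
\end{equation}
Neither $C$ nor $\omega$ depends on the choice of $(n_l)$.

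For an integer $a\ge1$, define the \emph{track} $j_l=a\,n_1\cdots n_l$, $l\ge0$, and put $t_l=\lambda^{-1}\pi_l2^{-j_{l-1}}$. Then $P(j_{l-1},j_l)\ge\lambda t_l$. If $a\le l$, the matrix $P_{\ge l}$ reaches $j_l$ only from $j_{l-1}$, with weight exactly $\lambda t_l$.

Write $G=G_{<l}+G'$, where $G'=\lambda^{-1}G_{<l}P_{\ge l}G$. Then $G'u(1)\le C\pi_ln_l^\alpha$. Using the decomposition $GP=G_{<l}P_{\ge l}+G_{<l}P_{<l}+G'P$ and \eqref{anti}, we get for $a\le l$
\[
G(1,j_l)\le t_lG(1,j_{l-1})+G_{<l}(1,j_l)+C\omega(j_l)\pi_l .
\]
Keep $n_1,\dots,n_{l-1}$ fixed and let $n_l\to\infty$. Since $P\ge P_0$, the first term is at least $c_l\pi_l$, where $c_l>0$ does not depend on $n_l,n_{l+1},\dots$ The second term is $o(\pi_l)$ by Theorem \ref{T2} applied to $P_{<l}$. The third is also $o(\pi_l)$. We can therefore choose the $n_l$ inductively so that
\begin{equation}\label{ratio}
G(1,j_l)\le(1+2^{-l})\,t_l\,G(1,j_{l-1})\qquad(a\le l).
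\end{equation}

Let $w_l=t_1\cdots t_l$. The sequence $G(k,j_l)/w_l$ is non-decreasing in $l$; call its limit $h_a(k)$. It is finite at $k=1$ by \eqref{ratio}, and hence everywhere by irreducibility. By monotone convergence $h_a$ is $\lambda$-harmonic. Moreover $h_a(j_l)\ge1/w_l$.

Consider the Markov chain started at $1$ with transitions $P(i,j)h_a(j)/(\lambda h_a(i))$. The probability that it visits $j_l$ and then moves through $j_{l+1},j_{l+2},\dots$ forever is at least
\[
\frac{G(1,j_l)}{h_a(1)}\,\liminf_{L\to\infty}\frac{w_L}{w_l}h_a(j_L)\ \ge\ \frac{G(1,j_l)}{w_l\,h_a(1)},
\]
which tends to $1$ as $l\to\infty$. So this chain eventually follows its track a.s. Different tracks have no common tail, so the laws obtained for different $a$ are mutually singular. The law of the chain, multiplied by $h_a(1)$, depends linearly on $h_a$. Hence the functions $h_a$, $a\ge1$, are linearly independent. This proves Theorem \ref{T3}. \qed

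\end{document}
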